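\documentclass{siamltex}

\usepackage{amsfonts,amssymb,amsmath}
\DeclareMathAlphabet{\itbf}{OML}{cmm}{b}{it}
\def\bx{{{\itbf x}}}
\def\bp{{{\itbf p}}}
\def\bk{{{\itbf k}}}
\def\bzeta{{\boldsymbol{\zeta}}}
\def\bxi{{\boldsymbol{\xi}}}
\def\bfeta{{\boldsymbol{\eta}}}
\def\eps{{\varepsilon}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\spec}{{\rm sp}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cF}{{\cal F}}

\begin{document}

\title{Optimal Wavefront Shaping Through a Randomly Scattering Medium in the White-Noise Paraxial Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scattering medium spreads and scrambles the light that crosses it, but a user who knows the medium can adapt the incident wave. How much of the damage can be undone with a source of finite aperture? We answer this question for the It\^o-Schr\"odinger equation in the scintillation regime. The largest fraction of power that any incident wave can deliver to a target converges in probability to a deterministic number. This number is determined by two coupled convex transport inequalities, in which the medium enters only through its power spectrum. More generally, we find the top of the spectrum of the time-reversal operator plus an arbitrary phase-space observable. For strong scattering the answers are explicit. With $N$ source modes and $N'$ target modes, the best wavefront beats an unshaped one by the factor $(1+\sqrt{N/N'})^2$. All images with $N'$ pixels can be transmitted exactly, with bounded power, if $N'/N$ stays below one, and this threshold is sharp.
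\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{}{Optimal Wavefront Shaping Through a Randomly Scattering Medium}

\section{Introduction}

Light that has crossed a scattering medium forms a speckle pattern. However, the map from the incident field to the transmitted field is linear and can be measured, so that a spatial light modulator or a time-reversal mirror can be programmed to compensate for the medium \cite{vellekoop,popoff,mosk}. When the target is one point, the best choice is to emit the complex conjugate of the field received from that point. When the target is a region or an image, the relevant objects are the singular vectors of the transmission operator between the two apertures. This was understood by Shapiro for atmospheric links \cite{shapiro}, and the leading singular vector is the wave selected by iterated time reversal \cite{prada}.

Garnier and S{\o}lna \cite{gs} ask whether a signal can be encoded optimally against the medium. They analyze one encoding, the time reversal of a point source by a finite mirror, and they compute the mean focal spot and its signal-to-noise ratio. They also show that an image can be formed by tilting the emitted wave. The number of resolution cells obtained in this way grows like the logarithm of the signal-to-noise ratio. Two questions remain:

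- What is the largest fraction of the power that {\it any} wave emitted by the mirror can deliver to a given target?

- How many pixels can be transmitted if all encodings are allowed, and at what cost in power?

In both questions the incident wave may depend on the realization of the medium. They therefore concern the extreme eigenvalues of a random operator with a diverging number of degrees of freedom. The mathematical theory of the It\^o-Schr\"odinger equation gives moments of fixed order and limit laws for prescribed incident waves. This includes statistical stability \cite{prs}, the fourth-order moments \cite{gs4}, and the Gaussian limits of Gu and Komorowski \cite{gu} and of Bal and Nair \cite{bal}. Such results cannot exclude a few exceptional channels. In the physical literature the transmission operator is usually replaced by a random matrix ensemble \cite{goetschy,hsu}. For diffusive waveguides Gaspard and Goetschy \cite{gaspard} use a replica saddle point to obtain a matrix transport equation for the density of eigenvalues. We are not aware of a previous limit theorem for the optimum itself.

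We prove such a theorem in the scintillation regime, which is the weak-coupling regime of \cite{gs4,gs}, for any optical thickness and any power spectrum satisfying mild conditions. Theorem \ref{thm:main} identifies the limit through a system of two nonlinear transport inequalities. Every solution of this system is a bound that no encoding can beat, and the best such bound is attained in the limit.

The proof compares the propagator with a model from free probability. It uses the intrinsic freeness theorem of \cite{bbvh,bcsvh} and the linearization idea of \cite{ht}. The model is an operator-valued, discrete version of Biane's free unitary Brownian motion \cite{biane}, whose relation to the spectral edge of matrix Brownian motion was established in \cite{cdk}. Our formula is in the spirit of Lehner's formula for the norm of a semicircular operator \cite{lehner}, and Schur complements on free products are a classical tool \cite{woess,lehner}. Matrix concentration has been used for a priori bounds on random Schr\"odinger operators in \cite{bdh}. The new points here are that diffraction makes the noise intrinsically free, that products of free factors obey an exact positivity criterion, and that the convexity of this criterion gives its semiclassical limit.

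Section \ref{sec:exp} describes the experiment and states the theorem. Section \ref{sec:sci} reduces the problem to the free model, which is solved in Section \ref{sec:top}. The two questions above are then treated in Sections \ref{sec:focus} and \ref{sec:image}.

\section{Wavefront-Shaping Experiment}
\label{sec:exp}
The transverse variable is $\bx\in\RR^d$, with $d\geq1$ and $d=2$ in optics. The mirror lies in the plane $z=0$ and the target in the plane $z=L$.

\subsection{The Propagator in the White-Noise Paraxial Regime}
Let $k_0$ be the wavenumber and let $B$ be a real Brownian field with covariance $\min\{z,z'\}C(\bx-\bx')$. In the scintillation regime the covariance of the medium is $\eps C$, while the propagation distance and the radius of the mirror are of order $1/\eps$. In macroscopic variables the It\^o-Schr\"odinger equation \cite{dawson,gs1} becomes
\begin{equation}
\label{eq:model}
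d\psi=\frac{i\eps}{2k_0}\Delta_\bx\psi\,dz+\frac{ik_0}{2}\psi\circ dB\Big(z,\frac{\bx}{\eps}\Big).\end{equation}
Its propagator $U^\eps(z)$ is a random unitary operator on $L^2(\RR^d)$, and we write $U^\eps=U^\eps(L)$. We assume that
$$
\frac{k_0^2}{4}C(\bx)=\int K(\bk)e^{i\bk\cdot\bx}d\bk,\qquad K\in L^\infty,\qquad 0<\int(1+|\bk|^2)K(\bk)\,d\bk<\infty .
$$
The function $K$ is even and nonnegative, and $\Sigma=\int K$ is the inverse of the scattering mean free path. From now on the medium enters only through $K$, and $C$ denotes constants.

\subsection{The Mirror and the Target}
A point of phase space is $\bzeta=(\bx,\bp)\in\RR^{2d}$, where $\bp$ corresponds to the operator $\hat\bp=-i\eps\nabla$. We use coherent states and the associated quantization:
$$
e_\bzeta(\bx')=\frac{e^{i\bp\cdot\bx'/\eps-|\bx'-\bx|^2/(2\eps)}}{(\pi\eps)^{d/4}},\qquad
\Op(a)=\frac{1}{(2\pi\eps)^{d}}\int a(\bzeta)\,|e_\bzeta\rangle\langle e_\bzeta|\,d\bzeta .
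$$
The map $\Op$ preserves positivity and $\Op(1)=1$. The Husimi function of an operator $Y$ is $\bzeta\mapsto\langle e_\bzeta,Ye_\bzeta\rangle$. We need three standard facts for bounded uniformly continuous symbols as $\eps\to0$ \cite{zworski}. First, $\|\Op(a)\Op(b)-\Op(ab)\|\to0$. Second, the Husimi function of $\Op(a)$ tends uniformly to $a$. Third, conjugation by the homogeneous propagator transports symbols along the rays $\dot\bx=\bp/k_0$, up to $o(1)$ in norm.

The mirror is described by a symbol $a\geq0$. Driven by a signal $\psi$ with $\|\psi\|=1$, it emits the field $\Op(a)^{1/2}\psi$. If $a$ is the indicator function of a set $M$, it has about $|M|(2\pi\eps)^{-d}$ modes. The time-reversal operator is
$$
\cR^\eps=U^\eps\,\Op(a)\,U^{\eps*}.
$$
For $a=\exp(-|\bx|^2/r_0^2-\rho_0^2|\bp|^2)$ this is, up to normalization and $o(1)$ in norm, the operator of \cite{gs} for a mirror with radius $r_0/\eps$ and elements with radius $\rho_0$. Thus our elements are comparable to the correlation length, whereas in \cite{gs} their radius is of order $1/\eps$. The target is described by a symbol $b\geq0$. The largest power that it can receive is
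$$
\cT^\eps=\max_{\|\psi\|=1}\big\|\Op(b)^{1/2}U^\eps\Op(a)^{1/2}\psi\big\|^2 .
$$

\subsection{The Optimal Transmitted Power}
For a function $f(z,\bx,\bp)$ we set
$$
f_\bk(z,\bx,\bp)=f(z,\bx,\bp+\bk),\qquad
\cD f=\partial_zf+\frac{\bp}{k_0}\cdot\nabla_\bx f,\qquad
\cL f=\int K\,(f_\bk-f)\,d\bk .
$$
The mean radiance obeys the radiative transfer equation $\cD y=\cL y$, whose semigroup we denote by $\cP_z$. The backward equation $-\cD w=\cL w$ is solved by $w(z)=\cP^*_{L-z}w(L)$.

Consider two bounded real Borel functions $f,g$ on $[0,L]\times\RR^{2d}$ that are uniformly Lipschitz along the rays, except that they may jump upward across finitely many planes $z={\rm const}$. We say that the pair $(f,g)$ is {\it admissible} if $\inf(g-f)>0$ and if, along every ray and for almost every $z$,
\begin{align}
\cD f&\geq\cL f+\int K\,\frac{(f_\bk-f)^2}{g_\bk-f_\bk}\,d\bk,\label{eq:A}\\
\cD g&\geq-\cL g+\int K\,\frac{(g_\bk-g)^2}{g_\bk-f_\bk}\,d\bk.\label{eq:B}
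\end{align}
These conditions are convex in $(f,g)$. Note also that adding $\delta z$ to both functions absorbs an error $\delta$ in the two inequalities.

\begin{theorem}
\label{thm:main}
Let $a$ and $b$ be real, bounded and uniformly continuous on $\RR^{2d}$, with $a$ vanishing at infinity. As $\eps\to0$, $\max\spec(\cR^\eps+\Op(b))$ converges in probability to
\begin{equation}
\label{eq:Lambda}
\Lambda(a,b)=\inf\big\{\lambda:\ f(0)\geq a\mbox{ and }g(L)\leq\lambda-b\mbox{ for some admissible }(f,g)\big\}.
\end{equation}
If $a,b\geq0$, then $\cT^\eps$ converges in probability to
\begin{equation}
\label{eq:T}
\cT(a,b)=\inf\big\{s>0:\ f(0)\geq a\mbox{ and }b\,g(L)\leq s\mbox{ for some admissible }(f,g)\big\}.
\end{equation}
\end{theorem}

Since $a$ and $b$ may have either sign, the theorem also gives lower bounds on $\cR^\eps$, which is what imaging requires. With equalities, (\ref{eq:A})--(\ref{eq:B}) is a paraxial counterpart of the transport equation of \cite{gaspard}.

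\section{The Free Model for the Scintillation Regime}
\label{sec:sci}
Both sides of the first limit in Theorem \ref{thm:main} are $1$-Lipschitz in $a$ for the uniform norm, so we may assume that $a$ has compact support. We set $A=\Op(a)$ and $V(z)=e^{-i\eps z\Delta/(2k_0)}U^\eps(z)$. In It\^o's form,
$$
dV=-\frac{\Sigma}{2}V\,dz+i\,dX\,V,\qquad
\EE[dX\,Y\,dX]=\int K(\bk)\,Y_\bk\,d\bk\,dz,
$$
where for an operator $Y$
$$
Y_\bk=W_{\bk,z}^*YW_{\bk,z},\qquad W_{\bk,z}=\exp\Big(\frac{i}{\eps}\,\bk\cdot\Big(\bx+\frac{z\hat\bp}{k_0}\Big)\Big).
$$
The unitary operator $W_{\bk,z}$ translates phase space by $(-z\bk/k_0,\bk)$. In this section and the next one we label each ray by its initial point. Then $\cD=\partial_z$ and $\Op(f)_\bk=\Op(f_\bk)$, and the Husimi function of $Y_\bk$ is the shifted Husimi function of $Y$. Up to $o(1)$ in norm, $\cR^\eps+\Op(b)$ is unitarily equivalent to $V(L)AV(L)^*+H$, where $H=\Op(b)$ with $b$ expressed in ray coordinates.

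Let $\kappa=1/(100d)$. Let $K^\eps$ be the restriction of $K$ to $\eps^{1/2}\leq|\bk|\leq\eps^{-\kappa}$ and $\Sigma^\eps=\int K^\eps$, so that $\Sigma-\Sigma^\eps\leq C\eps^{2\kappa}$. Take any subdivision $0=z_0<\cdots<z_n=L$ with steps $h_j\leq\eps^\kappa$ and $n\leq C\eps^{-\kappa}$. Let $X_j$ be the increment over the $j$th step of the part of the noise with spectrum $K^\eps$. We can expand $X_j=\sum_\nu{\sf g}_{j\nu}A_{j\nu}$, with independent standard Gaussian variables ${\sf g}_{j\nu}$ and bounded self-adjoint operators $A_{j\nu}$ such that
\begin{equation}
\label{eq:cov}
\sum_\nu A_{j\nu}YA_{j\nu}=\iint_jY_\bk,\qquad\mbox{where }\ \iint_j\cdot\,=\int_{z_{j-1}}^{z_j}\int\cdot\ K^\eps(\bk)\,d\bk\,dz .
\end{equation}

Let $\cF$ be the full Fock space. An orthonormal basis of $\cF$ is formed by the finite words in the letters $(j,\nu)$, including the empty word $\Omega$. The operator $\ell_{j\nu}$ adds the letter $(j,\nu)$ at the left of a word, and the $s_{j\nu}=\ell_{j\nu}+\ell_{j\nu}^*$ are free semicircular elements. We recall the elementary bound
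\begin{equation}
\label{eq:fk}
\Big\|\sum_\nu Y_\nu\otimes s_{j\nu}\Big\|\leq\Big\|\sum_\nu Y_\nu^*Y_\nu\Big\|^{1/2}+\Big\|\sum_\nu Y_\nu Y_\nu^*\Big\|^{1/2}.
\end{equation}
On $L^2(\RR^d)\otimes\cF$ we define
$$
S_j=\sum_\nu A_{j\nu}\otimes s_{j\nu},\qquad u_j=1-\frac{\Sigma^\eps h_j}{2}+iS_j,\qquad\rho_0=A,\qquad\rho_j=u_j\rho_{j-1}u_j^* .
$$
Then $\|S_j\|\leq2(\Sigma h_j)^{1/2}$ and $\|u_j^{\pm1}\|\leq1+Ch_j$.

We use the following result of \cite[Section 2.1]{bcsvh}, which extends \cite[Theorem 2.1]{bbvh}. Let $Y=Y_0+\sum_i{\sf g}_iY_i$ be a self-adjoint Gaussian $N\times N$ matrix and $Y^{\rm fr}=Y_0\otimes1+\sum_iY_i\otimes s_i$. Put $\sigma^2=\|\sum_{i\geq1}Y_i^2\|$ and $v^2=\sup_{\|J\|_{\rm HS}\leq1}\sum_{i\geq1}|\tr(Y_iJ)|^2$. For a universal constant $C$ and all $t\geq0$, the Hausdorff distance between the spectra satisfies
\begin{equation}
\label{eq:bbvh}
{\mathbb P}\Big(d_{\rm H}\big(\spec\,Y,\spec\,Y^{\rm fr}\big)>C(v\sigma)^{1/2}(\ln N)^{3/4}+Cvt\Big)\leq e^{-t^2}.
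\end{equation}

\begin{proposition}
\label{prop:free}
As $\eps\to0$, the Hausdorff distance between the spectra of $V(L)AV(L)^*+H$ and of $\rho_n+H$ tends to zero in probability.
\end{proposition}

\begin{proof}
{\it Step 1: phase-space cut-offs.} Let $\Pi(R)$ be the spectral projection of $|\bx|^2+|\hat\bp|^2$ on $[0,R^2]$. There is a constant $C_0$ such that every phase-space translation $W$ of length at most $r$, with $r\geq1$, satisfies
\begin{equation}
\label{eq:leak}
\|(1-\Pi(R+C_0r))\,W\,\Pi(R)\|\leq Ce^{-1/\eps}.
\end{equation}
Indeed $W=e^{iY}$, where $Y$ changes the Hermite level by at most one and has norm at most $Cr\sqrt{(\nu+1)/\eps}$ on the levels up to $\nu$. In the Taylor series of $e^{iY}$ only the terms of order $l\geq(2C_0rR+C_0^2r^2)/(2\eps)$ contribute to (\ref{eq:leak}). Their norms are at most $(Cr\sqrt{R^2/\eps^2+l/\eps}\,/l)^l\leq e^{-l}$ if $C_0$ is large.

Coherent states are translates of the ground state. Hence $\|A-\Pi_0A\Pi_0\|\to0$ for $\Pi_0=\Pi(R_0)$ with a fixed large $R_0$, and we replace $A$ by $\Pi_0A\Pi_0$ in this proof. We set $\Pi_j=\Pi(R_0+jC_0r)$, where $r=C\eps^{-\kappa}$ bounds the translations in (\ref{eq:cov}). All these radii are $O(\eps^{-2\kappa})$.

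{\it Step 2: discretization.} Fix $m>2d/\kappa$. Let $\|\cdot\|_m$ be the Schatten norm and $|Y|_m=(\EE\|Y\|_m^m)^{1/m}$. At fixed $z$ the noise is unitarily equivalent to multiplication by a stationary Gaussian field $\xi$. For deterministic $Y$ the Araki-Lieb-Thirring inequality gives
$$
\EE\|\xi Y\|_m^m\leq\EE\,\tr\big(|\xi|^m(YY^*)^{m/2}\big)=\EE|\xi({\bf 0})|^m\,\|Y\|_m^m .
$$
The Schatten class is $2$-smooth \cite{bcl}, so Burkholder's inequality holds in it \cite{nvw}. Consequently, if $\tilde X$ is a part of the noise with total spectral mass $\tilde\Sigma$ and $Y$ is adapted,
$$
\Big|\int_s^td\tilde X\,Y\Big|_m^2\leq C_m\tilde\Sigma\int_s^t|Y(z)|_m^2\,dz .
$$
We have $\|V(z)\Pi_0\|_m\leq C\eps^{-d/m}$. Hence the increments of $V(z)\Pi_0$ within one step are $O(\eps^{\kappa/2-d/m})$, and the discarded noise contributes $O(\eps^{\kappa-d/m})$. For the Euler factors $\hat u_j=1-\Sigma^\eps h_j/2+iX_j$, Gronwall's lemma gives
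$$
\big|V(L)\Pi_0-\hat u_n\cdots\hat u_1\Pi_0\big|_m\leq C\eps^{\kappa/2-d/m}\longrightarrow0 .
$$

Let $t_j=\Pi_j\hat u_j\Pi_{j-1}$ and $Z=t_n\cdots t_1$. For deterministic $Y$, (\ref{eq:cov}) and (\ref{eq:leak}) give
$$
\EE\|\hat u_jY\|_2^2\leq(1+Ch_j)\|Y\|_2^2,\qquad\EE\|(1-\Pi_j)\hat u_j\Pi_{j-1}Y\|_2^2\leq Ce^{-1/\eps}\|Y\|_2^2 .
$$
By independence and telescoping, $\|V(L)\Pi_0-Z\|\to0$ in probability. Define $t_j^{\rm fr}$ and $Z^{\rm fr}$ in the same way from the $u_j$. By (\ref{eq:fk}) and (\ref{eq:leak}), the same telescoping gives $\|u_n\cdots u_1\Pi_0-Z^{\rm fr}\|\to0$.

It remains to compare $ZAZ^*+H$ with $Z^{\rm fr}AZ^{{\rm fr}*}+H$. Up to $O(\eps)$ in norm we may suppose that the spectrum of $H$ consists of at most $1/\eps$ points. The range of $\Pi_n$ is then contained in an $H$-invariant space ${\cal V}$ whose dimension is polynomial in $1/\eps$. Both operators act as $H$ on ${\cal V}^\perp$, so we restrict them to ${\cal V}$.

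{\it Step 3: the parameter $v$.} Let $J=\Pi_nJ\Pi_n$, and let $J(\bp,\bp')$ be its kernel in the momentum representation. Then
$$
\tr(W_{\bk,z}J)=\int e^{iz\bk\cdot\bp/(k_0\eps)}J\Big(\bp-\frac{\bk}{2},\bp+\frac{\bk}{2}\Big)d\bp .
$$
Plancherel's formula in $z$ and the Cauchy-Schwarz inequality on the hyperplanes orthogonal to $\bk$ give
$$
\int_\RR|\tr(W_{\bk,z}J)|^2dz\leq\frac{C\eps}{|\bk|}\int(1+|\bp|^2)^d\Big|J\Big(\bp-\frac{\bk}{2},\bp+\frac{\bk}{2}\Big)\Big|^2d\bp .
$$
We integrate against $K^\eps$, using $|\bk|\geq\eps^{1/2}$ and $\|(1+|\hat\bp|^2)^{d/2}\Pi_n\|\leq C\eps^{-2d\kappa}$. This yields
$$
\sum_\nu|\tr(A_{j\nu}J)|^2=\iint_j|\tr(W_{\bk,z}J)|^2\leq C\eps^{1/2-4d\kappa}\|J\|_2^2=C\eps^{0.46}\|J\|_2^2 .
$$
When $\sigma\leq C$, $v^2\leq C\eps^{0.46}$ and $N$ is polynomial in $1/\eps$, (\ref{eq:bbvh}) bounds the Hausdorff distance by $\eps^{1/10}$ outside an event of probability $\exp(-\eps^{-1/5})$. In particular $\|\Pi_nX_j\Pi_n\|\leq2(\Sigma h_j)^{1/2}+\eps^{1/10}$ for all $j$ with probability tending to one. Since $\|t_j\|^2\leq1+\|\Pi_nX_j\Pi_n\|^2$, all products $t_k\cdots t_j$ are then bounded by a constant.

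{\it Step 4: linearization.} For real $\lambda$, let ${\cal M}(\lambda)$ be the self-adjoint matrix on ${\cal V}^{2n+1}$ with quadratic form
$$
\langle\psi_n,(H-\lambda)\psi_n\rangle+\langle\psi_0,A\psi_0\rangle+2\,{\rm Re}\sum_{j=1}^n\langle\chi_j,\psi_{j-1}-t_j^*\psi_j\rangle .
$$
It is Gaussian, and each $X_j$ occurs in two blocks, so that $\sigma\leq C$ and $v^2\leq C\eps^{0.46}$. Put $\theta_j=\psi_{j-1}-t_j^*\psi_j$. Then $\psi_0=Z^*\psi_n+\Theta\theta$ with $\|\Theta\|\leq C\sqrt n$. In the variables $\psi_n$, $\theta$ and $\chi'=\chi+\Theta^*AZ^*\psi_n+\frac12\Theta^*A\Theta\theta$, the form becomes
$$
\langle\psi_n,(ZAZ^*+H-\lambda)\psi_n\rangle+2\,{\rm Re}\langle\chi',\theta\rangle .
$$
This change of variables and its inverse have norms at most $Cn$. Therefore ${\rm dist}(0,\spec\,{\cal M}(\lambda))$ agrees with $\min\{1,{\rm dist}(\lambda,\spec(ZAZ^*+H))\}$ up to a factor $Cn^2$. The same is true in the free model. We apply (\ref{eq:bbvh}) to ${\cal M}(\lambda)$ for $\lambda$ in a grid of mesh $\eps$ covering a bounded interval that contains both spectra. With probability tending to one, the two spectra are within $Cn^4\eps+Cn^2\eps^{1/10}$ of each other, which tends to zero.
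\end{proof}

\section{The Top of the Spectrum}
\label{sec:top}
Let ${\cal B}$ be the algebra of bounded operators on $L^2(\RR^d)$. Let $Q$ be the projection onto $L^2(\RR^d)\otimes\Omega$, and let $E(Y)\in{\cal B}$ be the compression of $Y$ to this space. We write $Y>0$ if $Y\geq c$ for some $c>0$. In this case $[Y]=E(Y^{-1})^{-1}$ is the Schur complement of $Y$ on the range of $Q$. It is the largest $F\in{\cal B}$ such that $Y\geq FQ$.

\subsection{An Exact Criterion}
For self-adjoint $F_j,G_j\in{\cal B}$ such that $G_j-u_jF_{j-1}u_j^*>0$, consider the inequalities
\begin{equation}
\label{eq:disc}
\big[G_j-u_jF_{j-1}u_j^*\big]\geq G_j-F_j,\qquad
\big[u_j^{-1}G_j(u_j^*)^{-1}-F_{j-1}\big]\geq G_{j-1}-F_{j-1}.
\end{equation}

\begin{proposition}
\label{prop:crit}
{\rm (i)} If $\rho_{j-1}\leq F_{j-1}Q+G_{j-1}(1-Q)$ and (\ref{eq:disc}) holds, then $\rho_j\leq F_jQ+G_j(1-Q)$.

{\rm (ii)} Let $G_n\in{\cal B}$ satisfy $G_n-\rho_n\geq c>0$. Then there are $F_j,G_j\in{\cal B}$, with $F_0=A$, for which (\ref{eq:disc}) holds with equalities for all $j$. They satisfy $\|F_j\|+\|G_j\|\leq C$ and $G_j-u_jF_{j-1}u_j^*\geq1/C$, where $C$ depends only on $c$, $\|A\|$, $\|G_n\|$ and $\Sigma L$.
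\end{proposition}

\begin{proof}
We call a letter {\it new} if it belongs to step $j$ and {\it old} if it belongs to an earlier step. Later letters only add multiplicity, so we ignore them. Let $\cF_{\rm new}$ and $\cF_{\rm old}$ be the Fock spaces over the two kinds of letters.

(i) The operator $\rho_{j-1}$ acts only on the maximal old prefix of a word. By assumption it is therefore bounded above by the operator that equals $G_{j-1}$ on the words beginning with an old letter and $F_{j-1}$ on the others. Decompose the Fock space into the blocks $\cF_{\rm new}\otimes w$, where $w$ is empty or begins with an old letter. These blocks are invariant under $u_j$ and $u_j^*$. On the block with $w$ empty we need $u_jF_{j-1}u_j^*\leq G_j-(G_j-F_j)Q$. On every other block, identified with $\cF_{\rm new}$, we need
$$
u_j\big(F_{j-1}+(G_{j-1}-F_{j-1})Q\big)u_j^*\leq G_j .
$$
These are the two inequalities (\ref{eq:disc}).

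(ii) We construct the $G_j$ by backward induction, with $G_j-\rho_j\geq c_j>0$, and we define $F_j=G_j-[G_j-\rho_j]$. In particular $F_0=A$. Given $G_j$, put $x=\rho_{j-1}$ and $y=u_j^{-1}G_j(u_j^*)^{-1}$. Then $y-x\geq c_{j-1}:=c_j\|u_j\|^{-2}$.

Let ${\cal K}_1$ and ${\cal K}_2$ be spanned by the words whose last letter is old and new, respectively. The operator $y-x$ has no matrix element between ${\cal K}_1$ and ${\cal K}_2$. The empty word is coupled to ${\cal K}_1$ only by $x$ and to ${\cal K}_2$ only by $y$. Let $D_i$ be the compression of $y-x$ to ${\cal K}_i$, and set
$$
F=E(x)+E\big(x(1-Q)D_1^{-1}(1-Q)x\big),\qquad G=E(y)-E\big(y(1-Q)D_2^{-1}(1-Q)y\big).
$$
Then $[y-x]=G-F$.

Separating the maximal old suffix of each word, we write the Fock space as $\cF_{\rm old}\oplus({\cal K}_2\otimes\cF_{\rm old})$. On the second summand $y-x$ acts as $D_2\otimes1$, and the coupling between the two summands does not act on the suffix. Hence the Schur complement of $y-x$ on $\cF_{\rm old}$ is $G-x$. In the same way, its Schur complement on $\cF_{\rm new}$ is $y-F$. Both are at least $c_{j-1}$, and by transitivity $[G-x]=[y-F]=G-F$.

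We take $G_{j-1}=G$. Then $F_{j-1}=F$, and the second equality in (\ref{eq:disc}) holds. Since $u_j^{-1}$ maps the range of $Q$ into $L^2(\RR^d)\otimes\cF_{\rm new}$, we also have
\begin{align*}
E\big((G_j-\rho_j)^{-1}\big)&=E\big((u_j^*)^{-1}(y-x)^{-1}u_j^{-1}\big)\\
&=E\big((u_j^*)^{-1}(y-F)^{-1}u_j^{-1}\big)=E\big((G_j-u_jFu_j^*)^{-1}\big),
\end{align*}
which is the first equality. Finally $E(x)\leq F\leq G\leq E(y)$, $y-F\geq c_{j-1}$ and $\|u_j^{\pm1}\|\leq1+Ch_j$ give the uniform bounds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first expand (\ref{eq:disc}) for small steps. Write $F=F_{j-1}$ and $G=G_j$, and suppose that they are bounded uniformly in $\eps$, with $G-F\geq1/C$. If $\|Y\|\leq Ch_j^{1/2}$, the Schur formula gives
$$
[G-F+Y]=G-F+E(Y)-E\big(Y(1-Q)(G-F)^{-1}Y\big)+O(h_j^{3/2}).
$$
We have $u_jFu_j^*=F+i(S_jF-FS_j)+O(h_j)$ and $u_j^{-1}G(u_j^*)^{-1}=G-i(S_jG-GS_j)+O(h_j)$. Using $u_j^{-1}=1+\Sigma^\eps h_j/2-iS_j-S_j^2+O(h_j^{3/2})$ and (\ref{eq:cov}), we see that their compressions are $F+\iint_j(F_\bk-F)$ and $G+\iint_j(G_\bk-G)$, up to $O(h_j^{3/2})$. Thus (\ref{eq:disc}) reads
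\begin{equation}
\label{eq:op}
\begin{aligned}
F_j-F_{j-1}&\geq\iint_j\Big\{F_\bk-F+(F_\bk-F)(G_\bk-F_\bk)^{-1}(F_\bk-F)\Big\}+O(h_j^{3/2}),\\
G_j-G_{j-1}&\geq\iint_j\Big\{G-G_\bk+(G_\bk-G)(G_\bk-F_\bk)^{-1}(G_\bk-G)\Big\}+O(h_j^{3/2}).
\end{aligned}
\end{equation}
Two inequalities link (\ref{eq:op}) with (\ref{eq:A})--(\ref{eq:B}). For bounded real symbols with $\inf\chi>0$, and for self-adjoint operators $Y$ and $D>0$,
\begin{equation}
\label{eq:jensen}
\Op(\phi)\Op(\chi)^{-1}\Op(\phi)\leq\Op\Big(\frac{\phi^2}{\chi}\Big),\qquad
\langle e_\bzeta,YD^{-1}Ye_\bzeta\rangle\geq\frac{\langle e_\bzeta,Ye_\bzeta\rangle^2}{\langle e_\bzeta,De_\bzeta\rangle}.
\end{equation}
The first one follows by quantizing the nonnegative matrix symbol with rows $(\phi^2/\chi,\phi)$ and $(\phi,\chi)$. The second one is the Cauchy-Schwarz inequality.

{\it Upper bound.} Let $(f,g)$ be admissible with $f(0)\geq a$ and $g(L)\leq\lambda-b$, and let $\delta>0$. We include the jump planes in the subdivision and we set
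$$
F_j=\Op(f(z_j))+\delta z_j,\qquad G_j=\Op(g(z_j))+\delta z_j,
$$
using one-sided limits at the jumps. Freezing $f$ and $g$ in the right-hand sides of (\ref{eq:A})--(\ref{eq:B}) over one step, and replacing $K$ by $K^\eps$, costs $o(h_j)$. By the first inequality in (\ref{eq:jensen}), the slack $\delta h_j$ ensures (\ref{eq:op}) for small $\eps$. An upward jump only increases $F_jQ+G_j(1-Q)$. Proposition \ref{prop:crit}(i) then gives $\rho_n\leq G_n\leq\lambda+\delta L-H$. By Proposition \ref{prop:free}, $\max\spec(\cR^\eps+\Op(b))\leq\lambda+\delta L+o(1)$ in probability.

{\it Lower bound.} Suppose that $\lambda-H-\rho_n\geq c>0$ along a sequence $\eps\to0$. We apply Proposition \ref{prop:crit}(ii) with $G_n=\lambda-H$. Then $G_j-F_{j-1}\geq1/C$ for small $\eps$, and (\ref{eq:op}) holds with equalities. Let $f_j$ and $g_j$ be the Husimi functions of $F_j$ and $G_j$. Their increments are $O(h_j)$. By the second inequality in (\ref{eq:jensen}), they satisfy (\ref{eq:A})--(\ref{eq:B}) integrated over $[z_{j-1},z_j]$, with right-hand sides frozen at $(f_{j-1},g_j)$ and with errors $o(h_j)$.

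We interpolate as follows. On each step, $\partial_zf$ and $\partial_zg$ are the frozen right-hand sides plus functions independent of $z$, chosen so as to match the endpoint values. These added functions are bounded, and they are bounded below by $-o(1)$. The resulting pair is Lipschitz, has a uniform gap, and satisfies (\ref{eq:A})--(\ref{eq:B}) up to $o(1)$. Moreover $f(0)=a+o(1)$ and $g(L)=\lambda-b+o(1)$ uniformly. Adding $o(1)(1+z)$ to both functions gives an admissible pair, so that $\Lambda(a,b)\leq\lambda$. Hence $\liminf\max\spec(\rho_n+H)\geq\Lambda(a,b)$, and Proposition \ref{prop:free} completes the proof of the first statement.

{\it The optimal power.} Suppose first that $\inf b>0$. The function
$$
s\mapsto\max\spec\big(\cR^\eps-s\,\Op(b)^{-1}\big)
$$
decreases at a rate at least $1/\sup b$ and vanishes at $\cT^\eps$. Since $\Op(b)^{-1}=\Op(1/b)+o(1)$, it converges for each $s$ to $\Lambda(a,-s/b)$, whose zero is $\cT(a,b)$. Thus $\cT^\eps\to\cT(a,b)$. In general, replacing $b$ by $b+\delta$ changes $\cT^\eps$ by at most $\delta\sup a$. Also $\cT(a,b+\delta)\to\cT(a,b)$ as $\delta\to0$, because admissible functions are bounded. This proves the theorem.

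\section{Focusing on an Extended Target}
\label{sec:focus}
We begin with three algebraic remarks on (\ref{eq:A})--(\ref{eq:B}).

(a) Let $c$ be a constant. If $f<c\leq g$ and $1/(c-f)$ solves the forward transfer equation, then (\ref{eq:A}) holds. If $f\leq c<g$ and $1/(g-c)$ solves the backward equation, then (\ref{eq:B}) holds. A constant function satisfies its own inequality.

(b) Put $\gamma=1/(g-f)$. Then (\ref{eq:B}) is equivalent to
$$
-\cD\gamma\geq-\gamma^2(\cD f-\cL f)+\int K\big\{(1-\gamma(f_\bk-f))^2\gamma_\bk-\gamma\big\}d\bk .
$$
So (\ref{eq:A})--(\ref{eq:B}) hold as soon as
\begin{equation}
\label{eq:suff}
\cD f\geq\cL f+\int K(f_\bk-f)^2\gamma_\bk\,d\bk,\qquad
-\cD\gamma\geq\int K\big\{(1+\gamma|f_\bk-f|)^2\gamma_\bk-\gamma\big\}d\bk .
\end{equation}

(c) If $f(0)\geq a\geq0$, then $f(z)\geq\cP_za\geq0$. In terms of $\omega=1/g$, the system takes the symmetric form
\begin{equation}
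\label{eq:sym}
\cD f\geq\cL f+\int K\,\frac{\omega_\bk(f_\bk-f)^2}{1-f_\bk\omega_\bk}\,d\bk,\qquad
-\cD\omega\geq\cL\omega+\int K\,\frac{f_\bk(\omega_\bk-\omega)^2}{1-f_\bk\omega_\bk}\,d\bk,
\end{equation}
with $f\omega<1$.

\subsection{Bounds for Any Optical Thickness}
Ordinary radiative transfer already gives explicit bounds on the optimum.

\begin{proposition}
\label{prop:bounds}
Let $a,b$ be as in Theorem \ref{thm:main}, nonzero and with values in $[0,1]$. Put $y=\cP_za$ and $w=\cP^*_{L-z}b$. Then $\cT(a,b)\geq\sup yw$. If in some plane $z_*$ the suprema $\bar y$ and $\bar w$ of $y$ and $w$ satisfy $\bar y+\bar w<1$, then
$$
\cT(a,b)\leq\Big(\sqrt{\bar y(1-\bar w)}+\sqrt{\bar w(1-\bar y)}\Big)^2<1 .
$$
\end{proposition}

\begin{proof}
For a pair as in (\ref{eq:T}), (\ref{eq:sym}) gives $f\geq y$ and $\omega\geq w/s$. Since $f\omega<1$, the lower bound follows.

For the upper bound we may assume $\inf b>0$, by approximation. Let $s$ be the claimed bound, $\alpha^2=\bar w/(s(1-\bar y))$ and $\beta^2=s\bar y/(1-\bar w)$. The hypothesis gives $\alpha<1$ and $\beta<s<1$. Take
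$$
(f,g)=\Big(\frac{y}{1-\alpha+\alpha y},\,\frac1\alpha\Big)\ \mbox{ for }z<z_*,\qquad
(f,g)=\Big(\beta,\,\beta+\frac{s-\beta}{w}\Big)\ \mbox{ for }z>z_* .
$$
Remark (a) applies on both sides. The jumps are upward because $\beta=\bar y/(1-\alpha+\alpha\bar y)$ and $\beta+(s-\beta)/\bar w=1/\alpha$. Finally $f(0)\geq a$ and $b\,g(L)\leq s$.
\end{proof}

Thus no channel is open, not even an exceptional one, once the beams from the mirror and from the target are both diluted below one half in a common plane.

\subsection{Strong Scattering}
We now let $L\to\infty$ after $\eps\to0$, with fixed apertures. Put
$$
\Gamma=\int K(\bk)\,\bk\otimes\bk\,d\bk,\qquad q_z=\frac{(12k_0^2)^{d/2}}{(2\pi)^d\det\Gamma}\,z^{-2d},\qquad\Psi(\bx)=\int K(\bk)(1-\cos\bk\cdot\bx)\,d\bk .
$$
The number $q_z$ is the peak radiance of a diffuse beam of unit power. Indeed, for $\phi\in C_c^\infty(\RR^{2d})$,
$$
\widehat{\cP_z\phi}(\bxi,\bfeta)=\hat\phi\Big(\bxi,\bfeta+\frac{z\bxi}{k_0}\Big)\exp\Big(-\int_0^z\Psi\Big(\bfeta+\frac{z'\bxi}{k_0}\Big)dz'\Big).
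$$
We have $\Psi(\bx)\geq c\min\{1,|\bx|^2\}$, and $\Psi(\bx)\sim\bx\cdot\Gamma\bx/2$ near zero. So the integral in the exponent is at least $cz\min\{1,|\bfeta|^2+z^2|\bxi|^2\}$. Rescaling and dominated convergence give, as $z\to\infty$,
\begin{equation}
\label{eq:llt}
\frac{\cP_z\phi}{q_z}\to\int\phi,\qquad
\frac{\|\widehat{\cP_z\phi}\|_{L^1}}{(2\pi)^{2d}q_z}\to\Big|\int\phi\Big|,\qquad
\|\nabla_\bp\cP_z\phi\|_\infty\leq\frac{Cq_z}{\sqrt z},
\end{equation}
where the first limit is locally uniform. The same holds for $\cP_z^*$.

The next lemma allows $a$ and $\beta$ to be negative, which will be used for imaging.

\begin{lemma}
\label{lem:pair}
Let $a,w\in C_c^\infty(\RR^{2d})$ be real with $w\geq0$. Let $\alpha>0$ and $\beta\in\RR$ satisfy
$$
\alpha\sup a<1,\qquad\int w<\alpha,\qquad\int\frac{a}{1-\alpha a}<\beta .
$$
For all large $L$ there is an admissible pair such that $f(0)=a$, $g(L)$ is uniformly continuous, and $g(L)\leq q_L(\beta+1/w)$ on $\{w>0\}$.
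\end{lemma}

\begin{proof}
Let $y=\cP_z(a/(1-\alpha a))$, so that $1+\alpha y$ is bounded below by a positive constant. Fix $\delta>0$ with $(1-\delta)^{-2d}\int w+\delta<\alpha$. For $z<\delta L$ we take $f=y/(1+\alpha y)$ and $g=1/\alpha$, to which remark (a) applies.

For $z>\delta L$, (\ref{eq:llt}) gives $|y_\bk-y|\leq C_1q_L\min\{1,|\bk|L^{-1/2}\}$. Put
$$
\theta(z,\bk)=C_2\min\{1,|\bk|L^{-1/2}\}(1+L-z)^{-2d},
$$
and let $\gamma\geq\delta$ solve the linear backward problem
$$
-\cD\gamma=\int K\{(1+\theta)^2\gamma_\bk-\gamma\}\,d\bk,\qquad\gamma(L)=\frac{w}{q_L}+\delta .
$$
For any fixed $C_2$, the quantity $\eta_L=\iint K\{(1+\theta)^2-1\}\,d\bk\,dz$ tends to zero as $L\to\infty$. Solving by Fourier transform as above, we find
\begin{equation}
\label{eq:gam}
\gamma(z)\leq e^{\eta_L}\Big(\delta+\frac{\|\widehat{\cP^*_{L-z}w}\|_{L^1}}{(2\pi)^{2d}q_L}\Big)\leq\frac{C_3}{q_L(1+L-z)^{2d}}
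\end{equation}
for large $L$, with $C_3$ independent of $C_2$. We choose $C_2=C_1C_3$, so that $\gamma|y_\bk-y|\leq\theta$. We also have
$$
\int K(y_\bk-y)^2\gamma_\bk\,d\bk\leq Cq_LL^{-1}(1+L-z)^{-2d}.
$$
Let $c(z)=O(q_L/L)$ be the integral of the right-hand side from $\delta L$ to $z$. Then $f=y+c(z)$ and $\gamma$ satisfy (\ref{eq:suff}). We set $g=f+1/\gamma$.

At $z=\delta L$ the function $f$ jumps upward, since $y/(1+\alpha y)\leq y$. So does $g$ for large $L$, because in this plane $f=O(q_L)$ and, by (\ref{eq:llt}) and (\ref{eq:gam}), $\gamma\leq(1-\delta)^{-2d}\int w+\delta+o(1)$. Finally $f(L)\leq q_L\beta$ on the support of $w$ by (\ref{eq:llt}), and $1/\gamma(L)\leq q_L/w$.
\end{proof}

For nonzero, bounded, compactly supported $a,b\geq0$, let $s(a,b)$ be the infimum of the numbers $s$ for which there exist $\alpha,\beta>0$ such that
\begin{equation}
\label{eq:mp}
\alpha\sup a<1,\qquad\beta\sup b<s,\qquad\beta\geq\int\frac{a}{1-\alpha a},\qquad\alpha\geq\int\frac{b}{s-\beta b}.
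\end{equation}

\begin{proposition}
\label{prop:mp}
If $a,b\geq0$ are nonzero, continuous and compactly supported, then $\cT(a,b)/q_L\to s(a,b)$ as $L\to\infty$.

Let $M$ and $T$ be nonempty bounded open subsets of $\RR^{2d}$ whose boundaries have measure zero, and let $a={\bf 1}_M$, $b={\bf 1}_T$. For every $\delta>0$ and all large $L$,
\begin{equation}
\label{eq:edge}
\lim_{\eps\to0}{\mathbb P}\Big(\Big|\frac{\cT^\eps}{q_L}-\big(\sqrt{|M|}+\sqrt{|T|}\big)^2\Big|>\delta\Big)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that (\ref{eq:mp}) holds. Multiplying $\beta$ and $s$ by $1+\delta$ makes all the inequalities strict. We apply Lemma \ref{lem:pair} to close smooth majorants of $a$ and of $b/(s-\beta b)$, and we obtain $b\,g(L)\leq sq_L$. Hence $\limsup\cT(a,b)/q_L\leq s(a,b)$.

Conversely, fix $s$ and suppose that along a sequence $L\to\infty$ there are admissible pairs with $f(0)\geq a$ and $b\,g(L)\leq sq_L$. Fix a small $\delta>0$, a length $\ell$, and an open ball $D\subset\RR^{2d}$ containing both supports. Since $f\omega<1$, the quantities
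$$
\inf_{[0,\ell]\times D}\omega\qquad\mbox{and}\qquad q_L^{-1}\inf_{[L-\ell,L]\times D}f
$$
are bounded by $1/\sup a$ and $s/\sup b$. Along a subsequence they converge. Let $\alpha$ and $\beta$ be their limits multiplied by $1-2\delta$. For large $L$ we have $\omega\geq\alpha$ and $\alpha f\leq1-\delta$ on $[0,\ell]\times D$.

We use (\ref{eq:sym}), replacing $\omega_\bk$ by $\alpha$ when the shifted point is in $D$, and bounding the whole integrand below by $-f$ otherwise. On $[0,\ell]\times D$ the function $Y=f/(1-\alpha f)$ then satisfies
$$
\cD Y\geq\int K\Big\{({\bf 1}_D)_\bk\,(Y_\bk-Y)-\delta^{-1}({\bf 1}_{D^c})_\bk\,Y\Big\}d\bk .
$$
Thus $Y\geq Y_D$, where $Y_D$ solves the corresponding linear equation with initial value $Y_0=a/(1-\alpha a)$ and zero incoming data on $\partial D$. The Duhamel series shows that $Y_D(\ell)$ is lower semicontinuous and increases to $\cP_\ell Y_0$ as $D\uparrow\RR^{2d}$. Moreover $a\leq Y_0\leq a/\delta$, and $\sup\cP_\ell a\to0$ as $\ell\to\infty$. We can therefore choose $\ell$ and then $D$, independently of $\alpha$, so large that $\phi=Y_D(\ell)/(1+\alpha Y_D(\ell))$ satisfies $\int\phi\geq(1-\delta)\int Y_0$.

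Now $f(z)\geq\cP_{z-\ell}\phi$ for $z\geq\ell$, and $\phi$ does not depend on $L$. Applying (\ref{eq:llt}) to smooth minorants of $\phi$, we get
$$
\beta\geq\vartheta\int\frac{a}{1-\alpha a},\qquad\vartheta=(1-\delta)(1-2\delta).
$$
The system (\ref{eq:sym}) is invariant when $(f,\omega)$ is replaced by $(q_L\omega,f/q_L)$ and $(z,\bp)$ by $(L-z,-\bp)$. The same argument thus gives $\alpha\geq\vartheta\int b/(s-\beta b)$. So $(\alpha,\beta/\vartheta,s/\vartheta)$ satisfies (\ref{eq:mp}). Letting $\delta\to0$ gives $s\geq s(a,b)$.

For indicator functions, (\ref{eq:mp}) gives
$$
s({\bf 1}_M,{\bf 1}_T)=\min_{0<\alpha<1}\Big(\frac{|M|}{1-\alpha}+\frac{|T|}{\alpha}\Big)=\big(\sqrt{|M|}+\sqrt{|T|}\big)^2 .
$$
Both $\cT^\eps$ and $s(a,b)$ are increasing in $a$ and $b$, so (\ref{eq:edge}) follows by comparison with continuous majorants and minorants.
\end{proof}

An unshaped wave delivers on average the fraction $q_L|T|$ of its power. The optimal gain is therefore $(1+\sqrt{|M|/|T|})^2$. This is the Marchenko-Pastur edge of the uncorrelated random matrix model discussed in \cite{hsu}, obtained here from the wave equation. Formula (\ref{eq:T}) describes what replaces it at finite optical thickness.

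\section{Transmitting Images through a Complex Medium}
\label{sec:image}
Time reversal of an image $\phi$ placed in the target plane returns the field $\cR^\eps\phi$. Our first result says that this operation is statistically stable for all images at once, including those chosen with knowledge of the medium. Let $\Pi_r$ be the projection onto the fields with $|\hat\bp|\leq r$, that is, onto the images with pixels of size about $\eps/r$.

\begin{proposition}
\label{prop:stab}
Let $a$ be continuous and vanish at infinity, with $0\leq a\leq1$. There is a constant $C$, depending only on $K$ and $L$, such that for every $r>0$, with probability tending to one as $\eps\to0$,
$$
\big\|\Pi_r\big(\cR^\eps-\Op(\cP_La)\big)\Pi_r\big\|\leq Cr^{d/2}.
$$
\end{proposition}

\begin{proof}
We may suppose that $r$ is small. Let $m$ be the volume of the ball $\{|\bp|\leq2r\}$ and let $\mu=4(\|K\|_\infty+\Sigma)$. Take $\gamma=\gamma_1$ on this ball and $\gamma=\gamma_2$ outside, with
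$$
\gamma_1=\frac{m^{-1/2}}{1+\mu e^{\mu L}z},\qquad\gamma_2=m^{1/2}e^{\mu(L-z)},\qquad f=\pm\cP_za+m^{1/2}\mu e^{\mu L}z .
$$
Then $\gamma_2\leq1\leq\gamma_1$, $|f_\bk-f|\leq1$, and $\int K\gamma_\bk\,d\bk\leq\mu\gamma_2/4$. Moreover $-\partial_z\gamma_2=\mu\gamma_2$ and $-\partial_z\gamma_1\geq\mu\gamma_1^2\gamma_2$. Hence (\ref{eq:suff}) holds, and $g=f+1/\gamma$ satisfies $g(L)\leq\pm\cP_La+Cm^{1/2}$ for $|\bp|\leq2r$.

Let $\tilde g$ be a bounded uniformly continuous majorant of $g(L)$ that equals this bound for $|\bp|\leq3r/2$. Theorem \ref{thm:main}, applied to $\pm a$ and $-\tilde g$, gives $\pm\cR^\eps\leq\Op(\tilde g)+o(1)$. We conclude by using $\|\Pi_r\Op({\bf 1}_{|\bp|>3r/2})\Pi_r\|\to0$.
\end{proof}

For fixed apertures, the error is of the order of the square root of the ratio between the number of pixels and the number of mirror modes. If $r$ is small, it can be removed by inversion in any region where the mean radiance is bounded below. This holds for any optical thickness.

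For strong scattering we can find the exact number of pixels. Let $M$ and $T$ be as in Proposition \ref{prop:mp}. We call ${\cal I}^\eps\subset L^2(\RR^d)$ an {\it image space} if $\langle\phi,\Op({\bf 1}_T)\phi\rangle\geq(1-o(1))\|\phi\|^2$ uniformly for $\phi\in{\cal I}^\eps$. We have
\begin{equation}
\label{eq:count}
\tr\,\Op({\bf 1}_T)=\frac{|T|}{(2\pi\eps)^d},\qquad\tr\big(\Op({\bf 1}_T)-\Op({\bf 1}_T)^2\big)=o(\eps^{-d}).
\end{equation}
So the leading eigenvectors of $\Op({\bf 1}_T)$ span an image space of dimension $(|T|+o(1))(2\pi\eps)^{-d}$. Let $\Pi^\eps$ be the projection onto ${\cal I}^\eps$. We say that a signal $\psi$ {\it transmits} $\phi\in{\cal I}^\eps$ if $\Pi^\eps U^\eps\Op({\bf 1}_M)^{1/2}\psi=\phi$.

\begin{proposition}
\label{prop:image}
Suppose that $|T|<|M|$, and let $0<s<(\sqrt{|M|}-\sqrt{|T|})^2$. For all large $L$, with probability tending to one as $\eps\to0$, every image $\phi\in{\cal I}^\eps$ is transmitted by a signal with
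$$
\|\psi\|^2\leq\frac{\|\phi\|^2}{s\,q_L}.
$$
Conversely, if $\liminf(2\pi\eps)^d\dim{\cal I}^\eps>|M|$, then no bound $\|\psi\|\leq C\|\phi\|$ holds uniformly in $\eps$, for any $L$ and any realization of the medium.
\end{proposition}

\begin{proof}
Let $\alpha=\sqrt{|T|}/(\sqrt{|M|}-\sqrt{|T|})$. Then
$$
\frac{|M|}{1+\alpha}-\frac{|T|}{\alpha}=\big(\sqrt{|M|}-\sqrt{|T|}\big)^2 .
$$
Choose a smooth $a$ with $-{\bf 1}_M\leq a\leq0$ that is close to $-{\bf 1}_M$ in $L^1$. Choose $\beta$ slightly larger than $\int a/(1-\alpha a)$. Choose a smooth $w\geq0$ with $\int w<\alpha$ that equals on $T$ a constant slightly smaller than $\alpha/|T|$. We can arrange that $\beta+1/w\leq-s'$ on $T$, for some $s'>s$. Lemma \ref{lem:pair} and Theorem \ref{thm:main} give
$$
U^\eps\Op({\bf 1}_M)U^{\eps*}\geq-\Op(g(L))-o(1)\geq s'q_L\Op({\bf 1}_T)-C_L\big(1-\Op({\bf 1}_T)\big)-o(1)
$$
in probability. Thus $Y=\Pi^\eps U^\eps\Op({\bf 1}_M)^{1/2}$ satisfies $YY^*\geq sq_L$ on ${\cal I}^\eps$ with probability tending to one. We take $\psi=Y^*(YY^*)^{-1}\phi$.

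For the converse, (\ref{eq:count}) applied to $M$ shows that, for each $\delta>0$, $\Op({\bf 1}_M)$ has at most $(|M|+o(1))(2\pi\eps)^{-d}$ eigenvalues above $\delta$. By the min-max principle, the smallest eigenvalue of $YY^*$ on ${\cal I}^\eps$ tends to zero.
\end{proof}

In a homogeneous medium, the rays that join $M$ to $T$ fill a volume $O(L^{-d})$, and this Fresnel number limits the number of pixels. Scattering removes the limitation. The number of pixels can then approach the number of mirror modes, and the distance affects only the required power.

\section{Conclusion}
In the scintillation regime, the best possible performance of wavefront shaping with a finite aperture is deterministic, although the wave that achieves it depends on the medium. It is characterized by the convex transport system (\ref{eq:A})--(\ref{eq:B}). This system gives the optimal focusing gain, the stability of time reversal uniformly over all images, and, for strong scattering, the sharp number of pixels that can be transmitted exactly.

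Our results assume that both the amplitude and the phase of the emitted wave can be controlled. The proof uses weak coupling in an essential way, and the closed-form results are iterated limits in which $\eps\to0$ comes first. Phase-only modulation, media of fixed strength, and the sharp pixel count at moderate optical thickness are not covered.

\end{document}
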